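\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.5cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\Bl}{\mathrm{Bl}}

\title{Poincar\'e duality of tautological rings via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\geq 2$. Petersen showed that Poincar\'e duality for the tautological ring of $\M_{g,n}^{rt}$, the space of curves with rational tails, is equivalent to Poincar\'e duality for the tautological ring of $\C_g^n$, the $n$th power of the universal curve. We give a short proof which uses no blow-ups and no intersection matrices. By applying excision to the relative diagonal, we see that every nonzero Chow class on $\M_{g,n}^{rt}$ has nonzero pushforward to $\C_g^n$ after multiplication by some boundary stratum. A variant of the argument treats general wonderful compactifications.
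\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 2$ and $n\geq 1$. There are two standard ways of letting $n$ marked points collide on a smooth curve of genus $g$. One leads to the fibered power $\C_g^n$ of the universal curve over $\M_g$, and the other to the space $\M_{g,n}^{rt}$ of stable curves with \emph{rational tails}. Contracting the tails gives a proper birational map
$$\pi\colon \M_{g,n}^{rt}\to\C_g^n.$$
The rational Chow ring $A^\bullet$ of either space contains a \emph{tautological ring} $R^\bullet$, and the pointed versions of Faber's conjectures \cite{faberconj} predict that both tautological rings have Poincar\'e duality with socle in degree $g-2+n$. Pixton \cite{pixton} has recently disproved the unpointed conjecture in genus $25$, so the question is now for which $g$ and $n$ duality holds.

Petersen \cite[Theorem 2.7]{petersen} proved that the answer is the same for the two spaces. He realizes $\pi$ as a \emph{wonderful compactification} in the sense of Li \cite{li}, and hence as a sequence of blow-ups. He shows that the intersection matrix of one blow-up is block triangular, and then follows all intersections of the centers, with several hypotheses on their Chow rings, through the sequence. Tavakol \cite{tavakol} gives an argument on $\M_{g,n}^{rt}$ itself, in which the matrix is made block triangular by means of standard monomials, a filtration and an involution. The recent computation of the Chow ring of a wonderful compactification in \cite{ggg} is again an induction over blow-ups.

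In this note we prove Petersen's theorem (Theorem \ref{main}) without determining the structure of either ring. It follows by the projection formula from one statement (Proposition \ref{detect}):
\begin{quote}
\emph{If $0\neq\alpha\in A^\bullet(\M_{g,n}^{rt})$, then $\pi_\ast(\alpha\cdot[W])\neq0$ for some closed stratum $W$.}
\end{quote}
The geometric reason is simply that $\M_{0,k}$ is open in an affine space. We need no description of $\pi$ by blow-ups, no blow-up formula, and no knowledge of the Chow ring of $\MM_{0,k}$. The same statement shows that the two tautological rings always have isomorphic socles (Remark \ref{socle}).

Deducing a duality from a decomposition of the diagonal is an old idea; see Ellingsrud and Str{\o}mme \cite{es}. So is finding the decomposition from a stratification; see Fulton, MacPherson, Sottile and Sturmfels \cite{fmss} and Totaro \cite{totaro}, and Canning and Larson \cite{cl} for such K\"unneth arguments on moduli of curves. What we add is to run this argument over the base $\M_g$, with the spaces $\C_g^m$ playing the role of the point.

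The proof is complete by the end of Subsection \ref{duality}. Subsection \ref{wonderful} is an independent supplement, which treats Petersen's generalization to arbitrary wonderful compactifications. We do not reprove the other results of \cite{petersen}, such as the presentation of $R^\bullet(\M_{g,n}^{rt})$ over $R^\bullet(\C_g^n)$.

\section{Poincar\'e duality and boundary strata}

\subsection{Curves with rational tails}\label{setup}

We work over an algebraically closed field, with rational coefficients, and use the formal properties of Chow groups of schemes and Deligne--Mumford stacks \cite{fulton,vistoli,kresch}. All classes are taken to be homogeneous. This subsection only recalls standard facts.

The ring $R^\bullet(\C_g^n)$ is generated by the $\kappa$-classes of $\M_g$, the cotangent classes $K_1,\dots,K_n$ and the diagonals. By Looijenga \cite{looijenga} and Faber \cite{fabernonvanishing}, it is one-dimensional in degree $g-2+n$ and zero in higher degrees. The ring $R^\bullet(\M_{g,n}^{rt})$ is generated by $\pi^\ast R^\bullet(\C_g^n)$ and the boundary divisors (see \cite[Section 1]{tavakol}). It contains the $\psi$-classes and the classes of all closed strata.

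A partition of $\{1,\dots,n\}$ into $m$ blocks gives a diagonal embedding $i\colon\C_g^m\to\C_g^n$. Keeping one point from each block defines a proper left inverse $q$ of $i$, so \emph{$i_\ast$ is injective}. Both $i^\ast$ and $i_\ast$ preserve tautological classes: for $i^\ast$ one checks the generators, and $i_\ast\gamma=q^\ast\gamma\cdot i_\ast1$.

The map $\M_{g,n}^{rt}\to\M_g$ is representable, smooth and proper. Its source is stratified by dual graphs. A closed stratum $j\colon W\hookrightarrow\M_{g,n}^{rt}$ and its interior have the form
$$W=\M_{g,m}^{rt}\times\prod_v\MM_{0,k_v},\qquad W^\circ=\M_{g,m}\times\prod_v\M_{0,k_v},$$
and $W\setminus W^\circ$ is a union of smaller closed strata. We count the whole space as a closed stratum. Let $f\colon W\to\C_g^m$ be the projection to the first factor followed by the contraction of tails. Then $\pi j=if$ for a diagonal embedding $i$. Since $\M_{0,k}$ is open in $\A^{k-3}$, the restriction of $f$ to $W^\circ$ is an open immersion followed by a projection:
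\begin{equation}\tag{$\ast$}\label{open}
W^\circ\hookrightarrow\C_g^m\times\A^r\to\C_g^m.
\end{equation}
The dependence of $m$, $i$, $j$ and $f$ on $W$ is left implicit.

\subsection{Transfer of Poincar\'e duality}\label{duality}

The first proposition is well known, and is even part of the definition of $R^\bullet(\C_g^n)$ in \cite{tavakol}. We include a proof for completeness.

\begin{prop}\label{push}
The map $\pi_\ast$ sends $R^\bullet(\M_{g,n}^{rt})$ into $R^\bullet(\C_g^n)$.
\end{prop}

\begin{proof}
We use induction on $n$. By the projection formula and $\pi_\ast1=1$, it suffices to treat a nonempty product of boundary divisors. Let $W=\M_{g,m}^{rt}\times\MM_{0,k}$ be one of them, so that $m<n$. Every boundary divisor restricts on $W$ to zero, to a boundary divisor of one factor, or to minus the sum of the two $\psi$-classes at the node. The product is therefore a sum of classes $j_\ast(a\times b)$ with $a\in R^\bullet(\M_{g,m}^{rt})$, and $\pi_\ast j_\ast(a\times b)=(\int b)\, i_\ast\pi_\ast a$ is tautological by induction.
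\end{proof}

\begin{prop}\label{detect}
Let $\alpha\in A^\bullet(\M_{g,n}^{rt})$. If $\pi_\ast(\alpha\cdot[W])=0$ for every closed stratum $W$, then $\alpha=0$.
\end{prop}

\begin{proof}
Write $M=\M_{g,n}^{rt}$, and take all products with $M$ over $\M_g$. The stacks $M\times M$, $W\times M$ and $\C_g^m\times M$ are then smooth. We denote their projections by $p_1$ and $p_2$; these are smooth and proper.

By \eqref{open}, $W^\circ\times M$ is open in a trivial vector bundle over $\C_g^m\times M$. So the pullback $A^\bullet(\C_g^m\times M)\to A^\bullet(W^\circ\times M)$ is surjective. By excision, every class on $W\times M$ is thus a pullback along $f\times1$, plus classes pushed forward from $W'\times M$ for smaller strata $W'$. Apply this repeatedly, starting with the class $\Delta$ of the diagonal in $M\times M$. We obtain
$$\Delta=\sum_W(j\times1)_\ast(f\times1)^\ast t_W\qquad\text{for some }t_W\in A^\bullet(\C_g^m\times M).$$
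The projection formula, first for $j\times1$ and then for $f\times1$, together with the flat base change $(f\times1)_\ast p_1^\ast=p_1^\ast f_\ast$, gives
\begin{align*}
\alpha=p_{2\ast}(p_1^\ast\alpha\cdot\Delta)
&=\sum_Wp_{2\ast}\bigl(p_1^\ast j^\ast\alpha\cdot(f\times1)^\ast t_W\bigr)\\
&=\sum_Wp_{2\ast}\bigl(p_1^\ast(f_\ast j^\ast\alpha)\cdot t_W\bigr).
\end{align*}
But $i_\ast(f_\ast j^\ast\alpha)=\pi_\ast(\alpha\cdot[W])=0$ and $i_\ast$ is injective, so every term vanishes.
\end{proof}

\begin{thm}[Petersen]\label{main}
For any $g\geq2$ and $n\geq1$, these three conditions are equivalent:
\begin{enumerate}[\qquad(1)]
\item $R^\bullet(\M_{g,n}^{rt})$ has Poincar\'e duality.
\item $R^\bullet(\C_g^m)$ has Poincar\'e duality whenever $1\leq m\leq n$.
\item $R^\bullet(\C_g^n)$ has Poincar\'e duality.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d=g-2+n$. We first note that
$$\pi_\ast\colon R^k(\M_{g,n}^{rt})\to R^k(\C_g^n)\quad\text{is an isomorphism for }k\geq d.$$
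It is surjective since $\pi_\ast\pi^\ast=\mathrm{id}$. It is injective by Proposition \ref{detect}: if $\alpha\in R^k(\M_{g,n}^{rt})$ and $W$ is not the whole space, then $\pi_\ast(\alpha\cdot[W])$ is tautological of degree greater than $d$, hence zero. Thus all rings in the statement are finite-dimensional, and one-dimensional in their top degree. For such a ring, Poincar\'e duality says that every nonzero class has a nonzero multiple in the top degree.

(3)$\Rightarrow$(1). Let $0\neq\alpha\in R^\bullet(\M_{g,n}^{rt})$. By Propositions \ref{push} and \ref{detect}, some $\pi_\ast(\alpha\cdot[W])$ is a nonzero tautological class. Choose $\beta\in R^\bullet(\C_g^n)$ such that
$$\beta\cdot\pi_\ast(\alpha\cdot[W])=\pi_\ast(\alpha\cdot[W]\cdot\pi^\ast\beta)$$
is nonzero of degree $d$. Then $\alpha\cdot[W]\cdot\pi^\ast\beta$ is the required multiple of $\alpha$.

(1)$\Rightarrow$(3). Let $0\neq\beta\in R^\bullet(\C_g^n)$. Then $\pi^\ast\beta\neq0$, so $\alpha\cdot\pi^\ast\beta$ is nonzero of degree $d$ for some tautological $\alpha$. The same then holds for its pushforward $\beta\cdot\pi_\ast\alpha$.

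(3)$\Rightarrow$(2). Let $0\neq\gamma\in R^\bullet(\C_g^m)$, and let $i\colon\C_g^m\to\C_g^n$ be a diagonal embedding. Then $i_\ast\gamma\neq0$, so $\beta\cdot i_\ast\gamma=i_\ast(\gamma\cdot i^\ast\beta)$ is nonzero of degree $d$ for some tautological $\beta$. Hence $\gamma\cdot i^\ast\beta$ is nonzero of degree $g-2+m$. Finally, (2)$\Rightarrow$(3) is trivial.
\end{proof}

\begin{rem}\label{socle}
Whether or not duality holds, $\pi_\ast$ and $\pi^\ast$ are inverse isomorphisms between the socles of the two tautological rings, the socle being the annihilator of all classes of positive degree. Indeed, $\pi_\ast$ maps socle to socle by the projection formula, and does so injectively by Proposition \ref{detect}. If $\beta$ lies in the socle of $R^\bullet(\C_g^n)$ and $\alpha$ is tautological of positive degree, then $\pi_\ast(\pi^\ast\beta\cdot\alpha\cdot[W])=\beta\cdot\pi_\ast(\alpha\cdot[W])=0$ for all $W$. So $\pi^\ast\beta\cdot\alpha=0$, and $\pi^\ast\beta$ lies in the socle as well.
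\end{rem}

\subsection{Wonderful compactifications}\label{wonderful}

Nothing below is needed for Theorem \ref{main}. Let $G$ be a building set in a smooth variety $Y$, and now let $\pi\colon Y_G\to Y$ be its wonderful compactification. As in \cite{petersen}, a \emph{burrow} is a nonempty intersection of members of $G$, or $Y$ itself. We use the following geometric facts from \cite[Theorem 1.2 and Section 2]{li}.
\begin{enumerate}[(a)]
\item Burrows are smooth, irreducible and intersect cleanly. The minimal members of $G$ containing a burrow $Z$ form a nest with intersection $Z$. Pairwise incomparable members of a nest meet, and do so transversally.
\item $Y_G$ is a smooth closed subvariety of $\prod_{X\in G}\Bl_XY$, proper and birational over $Y$. It carries smooth divisors $E_X$, for $X\in G$, which meet transversally. The stratum $W_N=\bigcap_{X\in N}E_X$ is nonempty exactly when $N\subseteq G$ is a nest.
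\item The scheme $\pi^{-1}(X)$ is the divisor $F_X=\sum_{X'\subseteq X}E_{X'}$. (When the transform of $X'$ is blown up in Li's construction, the transform of $X$ contains the center if $X'\subseteq X$, and is transversal to it otherwise.)
\end{enumerate}

For a nest $N$, put $Z_N=\bigcap_{X\in N}X$ and $W_N^\circ=W_N\setminus\bigcup_{X\notin N}E_X$. For $X\in N$, let $X^+$ be the intersection of the members of $N$ that strictly contain $X$ (or $Y$ if there are none). Write $\nu$ for normal bundles. Let $P_N$ be the fiber product over $Z_N$ of the bundles of lines $\p(\nu_{X/X^+}|_{Z_N})$, $X\in N$, with hyperplane classes $h_X$. The substitute for \eqref{open} is the following version of the ``screens'' of Fulton and MacPherson \cite{fm}; compare also \cite{dcp}.

\begin{prop}\label{screens}
There is a proper map $\rho\colon W_N\to P_N$ over $Z_N$ which is an open immersion on $W_N^\circ$ and satisfies $\rho^\ast h_X=-F_X|_{W_N}$.
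\end{prop}

\begin{proof}
On $F_X$, the map to $\Bl_XY$ is given by a line subbundle $u_X\colon\mathcal O(F_X)\to\pi^\ast\nu_{X/Y}$. If $X\subseteq X'$, the image of $u_X$ in $\pi^\ast\nu_{X'/Y}$ is $s\cdot u_{X'}$, where $s$ is the equation of $F_{X'}-F_X$. When $X\subsetneq X'$ both lie in $N$, $s$ vanishes on $W_N$. So on $W_N$ the map $u_X$ lands in $\pi^\ast\nu_{X/X^+}$, and this defines $\rho$.

For any $X'\in G$, the members of $N$ contained in $X'$ form a chain, since two subvarieties that meet transversally cannot both lie in $X'$. If the chain is empty, then $\pi(W_N^\circ)$ misses $X'$. If its largest member is $X$, then $s$ is invertible on $W_N^\circ$, so the line $u_X$ determines the line $u_{X'}$. In both cases $\rho$ determines the map $W_N^\circ\to\Bl_{X'}Y$. By (b), $\rho$ is a monomorphism on $W_N^\circ$.

By the chain property, each member of $N$ is either minimal or lies immediately above exactly one other member. Transversality therefore gives
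$$\codim Z_N+\sum_{X\in N}\codim X^+=\sum_{X\in N}\codim X,$$
that is, $\dim P_N=\dim Y-|N|=\dim W_N$. A monomorphism between smooth schemes of the same dimension is \'etale, hence an open immersion.
\end{proof}

For $\alpha\in A^\bullet(Y_G)$, let $\alpha_N\in A^\bullet(Z_N)$ be the pushforward of $\alpha|_{W_N}$. The next statement replaces Proposition \ref{detect}. The descent step in its proof is in the spirit of Kimura \cite{kimura}.

\begin{prop}\label{detect2}
If $0\neq\alpha\in A^\bullet(Y_G)$, then $(\alpha\mu)_N\neq0$ for some nest $N$ and some monomial $\mu$ in the classes $F_X$, $X\in N$.
\end{prop}

\begin{proof}
Choose $N$ maximal, possibly empty, with $a=\alpha|_{W_N}\neq0$. Write $W=W_N$ and $P=P_N$. Then $a$ restricts to zero on each component of $W\setminus W^\circ$. Let $\Gamma=\rho^![W]$ be the refined pullback of $[W]$ to $W\times_PW$ \cite[Sections 6.6 and 8.1]{fulton}, so that
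$$\rho^\ast\rho_\ast a=p_{1\ast}(p_2^\ast a\cap\Gamma).$$
Since $\rho$ is separated and $W^\circ$ is dense, $\rho$ is an isomorphism over $\rho(W^\circ)$. By excision, $\Gamma$ differs from the diagonal by a cycle on $p_2^{-1}(W\setminus W^\circ)$, and $p_2^\ast a$ kills such cycles. Hence $\rho^\ast\rho_\ast a=a$, and $\rho_\ast a\neq0$. By the projective bundle theorem, the product of $\rho_\ast a$ with some monomial in the $h_X$ has nonzero pushforward to $Z_N$.
\end{proof}

\begin{prop}[{cf.\ \cite[Propositions 2.4 and 2.5]{petersen}}]\label{general}
Let graded subalgebras $R^\bullet(Z)\subseteq A^\bullet(Z)$ be given for all burrows. Assume that they are stable under pullback and pushforward along inclusions of burrows, and contain the Chern classes of the normal bundles of these inclusions. Assume that for some $d$ and every burrow $Z$, the ring $R^\bullet(Z)$ is one-dimensional in degree $d-\codim Z$ and zero in higher degrees, the restriction $R^\bullet(Y)\to R^\bullet(Z)$ is onto, and $[Z]\neq0$ in $R^\bullet(Y)$. Let $R^\bullet(Y_G)$ be generated by $\pi^\ast R^\bullet(Y)$ and the $E_X$. Consider the conditions:
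\begin{enumerate}[\qquad(1)]
\item $R^\bullet(Y_G)$ has Poincar\'e duality.
\item All the rings $R^\bullet(Z)$ have Poincar\'e duality.
\end{enumerate}
Then \textup{(2)} implies \textup{(1)}. If no member of $G$ is a divisor, then \textup{(1)} implies \textup{(2)}.
\end{prop}

\begin{proof}
We first show that $\alpha_N\in R^\bullet(Z_N)$ for $\alpha\in R^\bullet(Y_G)$, by descending induction on $N$. The ring $R^\bullet(Y_G)$ is generated over $R^\bullet(Y)$ by the $F_X$ with $X\in N$ and the $E_X$ with $X\notin N$. If $\alpha=E_X\alpha'$ with $X\notin N$, then $\alpha_N$ is zero or the pushforward of $\alpha'_{N\cup\{X\}}$. If $\alpha$ is a monomial in the $F_X$, $X\in N$, then $\alpha_N$ is up to sign a product of Segre classes of the $\nu_{X/X^+}$, by Proposition \ref{screens}. This proves the claim.

If $\alpha\in R^k(Y_G)$, then $(\alpha\mu)_N$ has degree $k+\deg\mu+|N|-\codim Z_N$. For $k\geq d$ it vanishes unless $N=\emptyset$. So $\pi_\ast\colon R^k(Y_G)\to R^k(Y)$ is an isomorphism for $k\geq d$, as before.

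Assume (2), and let $i\colon Z\hookrightarrow Y$ be a burrow. Since $[Z]$ has a nonzero multiple in degree $d$, the map $i_\ast$ is nonzero on the top degree of $R^\bullet(Z)$. Its kernel in $R^\bullet(Z)$ is an ideal because $i^\ast$ is onto, so it is zero by duality. Given $0\neq\alpha\in R^\bullet(Y_G)$, Proposition \ref{detect2} now yields $\pi_\ast(\alpha\mu\cdot[W_N])=i_\ast(\alpha\mu)_N\neq0$ for some $N$ and $\mu$. We conclude as in the step (3)$\Rightarrow$(1) of Theorem \ref{main}.

Assume (1), and that $G$ contains no divisor. Let $0\neq\gamma\in R^\bullet(Z)$, and write $\gamma=i^\ast\beta$ with $\beta\in R^\bullet(Y)$. Let $N$ consist of the minimal members of $G$ containing $Z$, and put
$$\epsilon=\prod_{X\in N}(-E_X)^{\codim X-1}.$$
For $X\in N$ we have $X^+=Y$, and $E_X=F_X$ over the generic point of $Z$. So $\epsilon_N=1$ by Proposition \ref{screens}, and $(\epsilon\cdot\pi^\ast\beta)_N=\gamma\neq0$. By (1) there is $\alpha\in R^\bullet(Y_G)$ with $\alpha\epsilon\cdot\pi^\ast\beta$ nonzero of degree $d$. All exponents in $\epsilon$ are positive, so $\alpha\epsilon=\alpha'\cdot[W_N]$ with $\alpha'\in R^\bullet(Y_G)$. Then $i_\ast(\gamma\cdot\alpha'_N)=\pi_\ast(\alpha\epsilon\cdot\pi^\ast\beta)\neq0$, so $\gamma\cdot\alpha'_N$ is a nonzero multiple of $\gamma$ in the top degree.
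\end{proof}

\begin{rem}
The hypothesis on divisors does not appear in \cite[Proposition 2.5]{petersen}, but it cannot be omitted. Over $\mathbf C$, let $Y=(\p^1)^4$, with hyperplane classes $h_1,\dots,h_4$. Embed an elliptic curve $C$ in $\p^1\times\p^1$ by two line bundles of degree two whose difference is not torsion. Take $X=C\times\p^1\times\p^1$ and $G=\{X\}$, so that $Y_G=Y$. Let $R^\bullet(Y)$ be generated by
$$a=h_1+h_2,\qquad b=h_3+h_4,\qquad c=(h_1-h_2)(h_3-h_4),$$
and let $R^\bullet(X)$ be its restriction. Since $[X]=2a$ and $a^2|_X=0$, the other hypotheses hold with $d=4$. We have $ac=bc=0$ and $c^2=a^2b^2\neq0$, so $R^\bullet(Y_G)$ has Poincar\'e duality. But $c|_X$ is a nonzero class of degree two which annihilates $R^1(X)$, so $R^\bullet(X)$ does not. This has no bearing on Theorem \ref{main}.
\end{rem}

\end{document}
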